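\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathfrak p}
\newcommand{\V}{\mathcal V}
\newcommand{\loops}{\operatorname{loops}}

\begin{document}

\title{Meanders, Gauss congruences and linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The meander polynomial $M_n(q)$ counts systems of disjoint closed curves
crossing a line in $2n$ points, with a weight $q$ for each curve. Its
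linear coefficient counts meanders, that is, the spanning hypertrees of
the reciprocal of a dipole. We prove that the generating function of the
meander polynomials is not D-finite. More precisely, if the sequence
$(M_n(q))$ satisfies a linear recurrence with polynomial coefficients,
then $q$ is an algebraic integer whose conjugates all have modulus less
than $400$.

The proof rests on a general theorem. If the coefficients of a
$G$-function satisfy the Gauss congruences, then the exponents of its
minimal differential equation at every nonzero finite point are at least
$-1$. Rotational symmetry gives these congruences for $(n+1)^2M_n(q)$,
and the decomposition into irreducible systems gives an exponent $-3/2$,
at a complex or an $\ell$-adic branch point. The question for the linear
coefficient alone remains open.
\end{abstract}

\maketitle

\section*{Introduction}

A {\em meander} of order $n$ is a simple closed curve crossing a line in
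$2n$ points, considered up to deformation. Cori and
Hetyei~\cite{CH-trees} identified meanders with the spanning hypertrees
of the reciprocal of a dipole, the plane graph with two vertices and $n$
parallel edges. They also gave a deletion-contraction recursion for
spanning hypertrees, which they later extended to a Whitney polynomial of
hypermaps~\cite{CH-Whitney}. These recursions lead away from the dipoles
to an ever larger family of hypermaps. Is there a recursion that stays
inside the family?

As with the Tutte polynomial of a graph, it is natural to count all
configurations by their number of components. Let $M_n^{(k)}$ be the
number of systems of $k$ disjoint closed curves crossing the line in $2n$
points, and let $M_n(q)=\sum_k M_n^{(k)}q^k$ be the {\em meander
polynomial}~\cite{DGG-arch}. There is some reason to hope for a linear
recurrence with polynomial coefficients. The sequences $(M_n(1))$ and
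$(M_n(-1))$ have one, and Fukuda and Nechita~\cite{Fukuda-Nechita} proved
that $\sum_n M_n^{(n-j)}x^n$ is algebraic for every fixed $j$. On the
other hand, Di~Francesco, Golinelli and Guitter~\cite{DGG-exact}
predicted that $M_n^{(1)}\sim c\mu^n n^{-(29+\sqrt{145})/12}$, and an
irrational exponent would exclude such a recurrence. Their prediction is
unproved. There are bounds on $\mu$~\cite{Albert-Paterson} and a ratio
limit theorem~\cite{Argunov}, but to our knowledge a recurrence has not
been excluded for any value of $q$, nor for an indeterminate $q$. We
obtain the following results.
\begin{itemize}
\item Theorem~\ref{thm:main} states that $(M_n(q))$ satisfies no linear
  recurrence with polynomial coefficients unless $q$ is an algebraic
  integer whose conjugates all have modulus less than $400$. This decides
  the question for all rational $q$ but finitely many.
\item Corollary~\ref{cor:main} states that the generating function
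  $\sum M_n^{(k)}x^nq^k$ is not D-finite, and neither is that of the
  Whitney polynomials of the reciprocals of dipoles.
\item Theorem~\ref{thm:exponents} and its Corollary~\ref{cor:growth}
  bound the singularities and the growth of an arbitrary $G$-function
  whose coefficients satisfy $a_{np}\equiv a_n\pmod p$. They give a
  general way to prove that a sequence has no such recurrence.
\item Theorem~\ref{thm:congruence} gives a congruence between the meander
  polynomials of orders $np$ and $n$.
\end{itemize}
We do not decide whether the single column $(M_n^{(1)})$ satisfies a
recurrence. Remark~\ref{rem:limits} explains where the method stops.

Section~\ref{sec:prelim} recalls the meander polynomials, their
interpretation in terms of hypermaps, the irreducible systems of Lando and
Zvonkin~\cite{LZ-plane}, and what we need about differential operators.
In Section~\ref{sec:rotation} we prove the congruence. Rotating the line
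is the device by which Reeds, and Lando and Zvonkin~\cite{LZ-meanders},
showed that $M_n^{(1)}\equiv 2\pmod p$ when $n>1$ is a power of a prime
$p$. Section~\ref{sec:exponents} contains the main work and does not
mention meanders. The Gauss congruences were studied for rational
functions by Minton~\cite{Minton}, and for algebraic and hypergeometric
series by Delaygue and Rivoal~\cite{DR-Abel,DR-Cartier}. For a rational or
algebraic $f\in\Q[[x]]$ they force $f/x$ to be the logarithmic derivative
of an algebraic function, which has at most simple poles. No such
description holds for transcendental $f$, but we show that the bound on
the poles survives. In Section~\ref{sec:branch} we locate a square root
singularity of the generating function of $(M_n(q))$ when $q$ is large in
some absolute value, and Section~\ref{sec:main} combines the three
ingredients.

Corollary~\ref{cor:main} is a counterpart for meanders of Rechnitzer's
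theorem~\cite{Rechnitzer} that the anisotropic generating function of
self-avoiding polygons is not D-finite. His proof exhibits infinitely many
poles among the coefficients of a series expansion, whereas the series of
Fukuda and Nechita all share one singularity. Congruences were used to
exclude recurrences by Garrabrant and Pak~\cite{Garrabrant-Pak}, who study
the pattern of parities of a sequence. We use instead a single congruence
for each of infinitely many primes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Meander polynomials and the reciprocal of a dipole}

An {\em arch system} of order $n$ is a noncrossing perfect matching of
$\{1,\ldots,2n\}$. There are $C_n=\binom{2n}{n}/(n+1)$ of them. A {\em
meandric system} is an ordered pair $(a,b)$ of arch systems of the same
order, drawn above and below a line. Its {\em loops} are the orbits of the
group generated by the involutions $a$ and $b$. We set $M_0(q)=1$ and
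$$
M_n(q)=\sum_{(a,b)}q^{\loops(a,b)}=\sum_{k=1}^n M_n^{(k)}q^k,
\qquad M(x)=\sum_{n\geq0}M_n(q)x^n .
$$
Thus $M_1(q)=q$, $M_2(q)=2q+2q^2$ and $M_3(q)=8q+12q^2+5q^3$.

In the language of~\cite{CH-trees}, the reciprocal of the dipole with $n$
edges is the hypermap $H_n=(\sigma,\alpha)$ given by
$$
\sigma=(1,1')(2,2')\cdots(n,n')\quad\mbox{and}\quad
\alpha=(1,2,\ldots,n)(n',\ldots,2',1').
$$
A refinement $\beta$ of $\alpha$ acts as $\pi$ on the unprimed points and
as $\tau^{-1}$ on the primed ones, where $\pi$ and $\tau$ are noncrossing
partitions of $\{1,\ldots,n\}$, read as permutations. Writing $z$ for the
number of cycles, the number of faces is
$z(\beta^{-1}\sigma)=z(\pi^{-1}\tau)$. This is the number of loops of the
meandric system corresponding to $(\pi,\tau)$,
see~\cite[Section~3]{Fukuda-Nechita}. The Whitney
polynomial~\cite{CH-Whitney} of $H_n$ is
$$
R(H_n;u,v)=\sum_\beta u^{\kappa-1}v^{\kappa+n-z(\beta)},
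$$
where $\kappa$ is the number of connected components of $(\sigma,\beta)$.
By Euler's formula the two exponents add up to $z(\beta^{-1}\sigma)-1$.
Hence
\begin{equation}
\label{eq:Whitney}
M_n(q)=q\,R(H_n;q,q)\qquad(n\geq 1).
\end{equation}

\begin{example}
\label{e:solvable}
Clearly $M_n(1)=C_n^2$. Since
$(-1)^{z(\pi^{-1}\tau)}=(-1)^n\operatorname{sgn}\pi\operatorname{sgn}\tau$,
the number $(-1)^nM_n(-1)$ is the square of an alternating sum of Narayana
numbers. This gives $M_{2m+1}(-1)=-C_m^2$ and $M_{2m+2}(-1)=0$.
\end{example}

\subsection{Irreducible meandric systems}

A meandric system is {\em irreducible} if no proper nonempty interval of
$\{1,\ldots,2n\}$ is a union of loops. Let $I_n(q)$ be the contribution of
the irreducible systems to $M_n(q)$, and let
$I(y)=1+\sum_{n\geq1}I_n(q)y^n$. The next lemma is due to Lando and
Zvonkin~\cite{LZ-plane} for $q=1$. The refinement by loops appears
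in~\cite{Fukuda-Nechita}, see also~\cite{Nica}.

\begin{lemma}
\label{lem:irreducible}
We have $M(x)=I(xM(x)^2)$ and $I_1(q)=q$. For $n\geq2$, the polynomial
$I_n(q)$ has degree at most $n/2$, and its coefficients are nonnegative
integers whose sum is at most $C_n^2$.
\end{lemma}
\begin{proof}
Given a meandric system, take the finest noncrossing partition of the
points in which each loop is contained in a block. This partition has a
single block exactly when the system is irreducible. The block containing
$1$ has $2m$ points for some $m$, and it carries an irreducible system.
Each of the $2m$ gaps following its points carries a possibly empty
meandric system. These $2m+1$ systems may be chosen independently and
determine the original one. This proves the functional equation.

If a loop consists of just two points $i<j$, then $[i,j]$ and $[i+1,j-1]$
are unions of loops. For $n\geq2$ one of these intervals is proper and
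nonempty. So every loop of an irreducible system of order $n\geq2$ has at
least four points, and there are at most $n/2$ loops.
\end{proof}

\subsection{D-finite series and their exponents}
\label{sec:operators}

We write $\partial=d/dx$ and $\theta=x\partial$. A power series $f$ is
{\em D-finite} if it is annihilated by a nonzero linear differential
operator with rational coefficients. Equivalently, its coefficients form a
{\em P-recursive} sequence: they satisfy a nontrivial linear recurrence
whose coefficients are polynomials in $n$~\cite{Stanley}. An annihilator
$L$ of least order is a {\em minimal operator} of $f$, and every other
annihilator is a left multiple of $L$. The existence of an annihilator of
given order is a linear problem, so it is not affected by extending the
field of coefficients. The {\em degree} of an operator with polynomial
coefficients is the largest degree of these coefficients.

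Let $k$ be a field of any characteristic and let $\xi\in k$. We set
$$
t=x-\xi\quad\mbox{and}\quad D=t\partial.
$$
Every nonzero $U\in k(x)[\partial]$ has a unique expansion
$U=\sum_{m\geq m_0}t^mU_m(D)$, where the $U_m$ are polynomials and
$U_{m_0}\neq0$. We call $m_0$ the {\em valuation} and $U_{m_0}$ the {\em
indicial polynomial} of $U$ at $\xi$. The roots of $U_{m_0}$ are the {\em
exponents} of $U$ at $\xi$. The rule $P(D)t^m=t^mP(D+m)$ shows that the
indicial polynomial of $U$ divides that of every nonzero left multiple
$VU$.

In characteristic zero, if $U$ annihilates a formal Puiseux series whose
lowest power of $t$ is $t^e$, then $e$ is an exponent of $U$. If $U$ is
monic in $\partial$ and its coefficients have no pole at $\xi$, then its
exponents are nonnegative integers.

Let $K$ be a number field. A D-finite series $\sum a_nx^n\in K[[x]]$ is a
{\em $G$-function} if the conjugates of $a_n$ and the common denominator of
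$a_0,\ldots,a_n$ grow at most exponentially. We need one deep result,
which combines theorems of Andr\'e~\cite{Andre}, of D.~and
G.~Chudnovsky~\cite{Chudnovsky} and of Katz~\cite{Katz}. An exposition may
be found in~\cite{DGS}.

\begin{theorem}
\label{thm:ACK}
The minimal operator of a nonzero $G$-function is Fuchsian with rational
exponents. In particular, for every $\xi\in K$ it may be taken in the form
$$
L=D^r+\rho_{r-1}D^{r-1}+\cdots+\rho_0,
$$
where the $\rho_j\in K(x)$ have no pole at $\xi$, and the indicial
polynomial $s^r+\sum_j\rho_j(\xi)s^j$ has only rational roots.
\end{theorem}

\section{Rotations and a congruence for meander polynomials}
\label{sec:rotation}

The count of symmetric arch systems in the next proof is well known, and
is an instance of cyclic sieving~\cite{RSW}. We include it because we need
the correspondence itself.

\begin{theorem}
\label{thm:congruence}
For every odd prime $p$ and every $n\geq0$ we have
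$$
M_{np}(q)\equiv(n+1)^2M_n(q)
$$
modulo the ideal of $\Z[q]$ generated by $p$ and $q^p-q$.
\end{theorem}
\begin{proof}
Let $n\geq1$. Place $2np$ points at the roots of unity and draw arches as
chords of the unit disk. The rotation by $2\pi/p$ acts on meandric systems
and preserves the number of loops. Its nontrivial orbits have size $p$. So
modulo $p$ we only need to sum over the pairs $(a,b)$ of invariant arch
systems.

An invariant system $a$ contains no diameter, since a diameter crosses its
image. As $p$ is odd, the $p$ rotated copies of a chord of $a$ are
distinct, hence disjoint. The map $\varphi(\zeta)=\zeta^p$ therefore takes
the chords of $a$ to $n$ disjoint simple arcs avoiding the center. These
form an arch system $\bar a$ of order $n$, obtained by reducing the labels
modulo $2n$. One of its $n+1$ regions is distinguished by containing the
center. Conversely, we may draw any arch system of order $n$ with the
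center in a prescribed region, and its preimage under $\varphi$ is an
invariant system. The two constructions are inverse to each other. Indeed,
each arch of $\bar a$ separates an arc $\Gamma$ of the circle from the
distinguished region, and the chords of $a$ above it are those cutting off
the $p$ components of $\varphi^{-1}(\Gamma)$. Thus each meandric system
$(\bar a,\bar b)$ of order $n$ comes from exactly $(n+1)^2$ invariant
pairs $(a,b)$.

Reduction modulo $2n$ maps each loop of $(a,b)$ onto a loop of
$(\bar a,\bar b)$. The rotations permute the loops above a given loop
transitively, so there are either $1$ or $p$ of them. Hence
$q^{\loops(a,b)}\equiv q^{\loops(\bar a,\bar b)}$ modulo $q^p-q$.
\end{proof}

\begin{example}
We have $M_5(q)=262q+640q^2+580q^3+240q^4+42q^5$. Modulo $5$ this is
$2q+2q^5$, which is $4M_1(q)$ modulo $q^5-q$.
\end{example}

A prime $\pp$ of a number field has {\em degree one} if its residue field
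is a prime field $\F_p$. Every number field has infinitely many such
primes.

\begin{definition}
A series $\sum a_nx^n\in K[[x]]$ has the {\em weak Gauss property} if, for
all but finitely many primes $\pp$ of $K$ of degree one, all $a_n$ are
$\pp$-integral and
$$
a_{np}\equiv a_n\pmod\pp\qquad\mbox{for all }n\geq0.
$$
\end{definition}

The usual Gauss congruences ask for more, namely for a congruence modulo
$np$. If $\pp$ has degree one and $q$ is $\pp$-integral, then
$q^p\equiv q\pmod\pp$. Since also $(np+1)^2\equiv1$,
Theorem~\ref{thm:congruence} has the following consequence.

\begin{corollary}
\label{cor:Gauss}
For every $q$ in a number field $K$, the series
$$
B(x)=(\theta+1)^2M(x)=\sum_{n\geq0}(n+1)^2M_n(q)x^n
$$
has the weak Gauss property.
\end{corollary}

\section{Exponents of series satisfying the Gauss congruences}
\label{sec:exponents}

This section is devoted to the following result.

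\begin{theorem}
\label{thm:exponents}
Let $f\in K[[x]]$ be a nonzero $G$-function with the weak Gauss property,
and let $L$ be its minimal operator. Then all exponents of $L$ at every
nonzero algebraic point $\xi$ are at least $-1$.
\end{theorem}

The example $f=1/(1-x)$ shows that the bound is sharp. The idea of the
proof is that $(1-\theta^{p-1})f$ is congruent to $f(x^p)$ modulo $\pp$.
The exponents of the former series are at least $-p$, up to a bounded
error, and passing from $x^p$ back to $x$ divides exponents by $p$.
Exponents are only residues in characteristic $p$, so we shall make this
precise by constructing an annihilator of $f$ modulo $\pp$ whose size does
not depend on $p$.

We may enlarge $K$ so that it contains $\xi$, because a prime of degree
one of the larger field lies above a prime of degree one of $K$. We take
$L$ as in Theorem~\ref{thm:ACK}, with order $r$ and indicial polynomial
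$\iota$ at $\xi$. The phrase {\em for large $p$} means for all but
finitely many primes $\pp$ of degree one, and a bar denotes reduction
modulo $\pp$. For large $p$, the number $\xi$ is a $\pp$-unit, and
$\bar L$ is a well-defined operator of order $r$ with indicial polynomial
$\bar\iota$ at $\bar\xi$. We keep writing $t$ and $D$ for their
reductions.

\begin{lemma}
\label{lem:lifting}
Fix $m$. For large $p$, every operator $U\in\F_p[x][\partial]$ of order
and degree at most $m$ satisfying $U\bar f=0$ is a left multiple of
$\bar L$ in $\F_p(x)[\partial]$.
\end{lemma}
\begin{proof}
Consider the linear map $U\mapsto Uf$ on the $K$-space with basis
$x^i\partial^j$, where $0\leq i,j\leq m$. Its matrix has a nonzero minor
whose size is its rank, and this minor stays nonzero modulo $\pp$ for
large $p$. So the dimension of the kernel does not increase under
reduction. A basis $U_1,U_2,\ldots$ of the kernel over $K$ stays
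independent for large $p$, hence it reduces to a basis of the kernel over
$\F_p$. Finally $U_i=V_iL$ for some $V_i\in K(x)[\partial]$, and these
finitely many identities may be reduced for large $p$.
\end{proof}

The divided powers $\partial^{[k]}=\partial^k/k!$ preserve $\pp$-integral
series. The next lemma says that $\partial^{[p]}$ acts as differentiation
with respect to $x^p$. This familiar idea underlies Frobenius descent for
$p$-adic differential equations~\cite{Berthelot}; we only need its most
elementary form.

\begin{lemma}
\label{lem:divided}
Let $p$ be large and let $h\in K[[x]]$ be a $\pp$-integral series with
$\bar h=g(x^p)$.
\begin{enumerate}
\item The reduction of $\partial^{[kp]}h$ is $(\partial^{[k]}g)(x^p)$.
\item Let $P\in\Q[s]$ be an integer-valued polynomial of degree less than
  $p^2$. Let $Q\in\F_p[s]$ have degree less than $p$ and satisfy
  $Q(m)\equiv P(pm)$ for all integers $m\geq0$. Then $P(D)h$ is
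  $\pp$-integral and its reduction is $(Q(D)g)(x^p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lucas' theorem we have $\binom{np}{kp}\equiv\binom nk$, and
$\binom{np}{j}\equiv0$ if $p\nmid j$. This gives (1), and it shows that
$\partial^{[j]}h$ reduces to zero if $p\nmid j$.

Write $P(s)=\sum_j\gamma_j\binom sj$ with $\gamma_j\in\Z$. Since
$\binom Dj=t^j\partial^{[j]}$, the series $P(D)h$ is $\pp$-integral. As
$t^p\equiv x^p-\xi$, its reduction is $(\tilde P(D)g)(x^p)$, where
$\tilde P(s)=\sum_{k<p}\gamma_{kp}\binom sk$. Lucas' theorem also gives
$\tilde P(m)\equiv P(pm)$. Thus $\tilde P$ and $Q$ have degree less than
$p$ and agree on $\F_p$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
Choose positive integers $c$ and $d$ such that the roots $e_1,\ldots,e_r$
of $\iota$ belong to $\frac1d\Z\cap[-c,c]$.

Let $\V\subset K((x))$ be the $K(x)$-space spanned by the derivatives of
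$f$. By the {\em coordinates} of an element of $\V$ we mean those in the
basis $f,\partial f,\ldots,\partial^{r-1}f$. Choose a nonzero $W\in K[x]$
such that $W\partial^rf$ has polynomial coordinates, and write
$W=t^\nu W_1$ with $W_1(\xi)\neq0$. By induction, $W^m\partial^mf$ has
polynomial coordinates of degree $O(m)$. Hence there is a positive integer
$c_1$ with the following property.
\begin{itemize}
\item[$(*)$] If $U\in K[x][\partial]$ has order and degree at most $m$,
  where $m\geq1$, then $W^mUf$ has polynomial coordinates of degree at
  most $c_1m$.
\end{itemize}
We set
$$
A=c_1r^2+r+1\quad\mbox{and}\quad N=rd(A+2)+1.
$$
None of these data depends on $p$. From now on $p$ is large. In particular
$p>d(A+c)$, the polynomial $W$ is $\pp$-integral, and $W_1(\xi)$ is a
$\pp$-unit.

\medskip\noindent{\bf Step 1: an element vanishing to high order at
$\xi$.}
Let $\mathcal O$ be the ring of rational functions with no pole at $\xi$,
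and let $\V_0=\sum_{j<r}\mathcal O\,D^jf$. The form of $L$ shows that $D$
preserves $\V_0$ and that $\iota(D)f\in t\V_0$. The quotient $\V_0/t\V_0$
is spanned over $K$ by the classes of the $D^jf$, so $\iota(D)$
annihilates it. Therefore $D$ preserves each $t^k\V_0$, and
\begin{equation}
\label{eq:raise}
\iota(D-k)\,t^k\V_0\subseteq t^{k+1}\V_0\qquad\mbox{for all }k\in\Z.
\end{equation}

Set $F=(1-\theta^{p-1})f$. Fermat's little theorem and the weak Gauss
property give
$$
\bar F=\sum_n\bar a_{np}x^{np}=\bar f(x^p).
$$
Since $\theta=(x/t)D$ maps $t^k\V_0$ into $t^{k-1}\V_0$, we have
$F\in t^{-p}\V_0$. Consider the integer-valued polynomials
$$
P(s)=\binom{d(s+p+c)}{d((A+1)p+c)}^{r}\quad\mbox{and}\quad
Q(s)=\binom{d(s+1)}{d(A+1)}^{r}.
$$
The roots of $P$ are the elements of $\frac1d\Z\cap[-p-c,Ap)$, and those
of $Q$ are the elements of $\frac1d\Z\cap[-1,A)$. Each has multiplicity
$r$. The product $\prod_{k=-p}^{Ap-c-1}\iota(s-k)$ has the roots $e_i+k$.
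These lie in the first set and have multiplicity at most $r$, so the
product divides $P$. By~\eqref{eq:raise} we obtain
\begin{equation}
\label{eq:vanishing}
G:=P(D)F\in t^{Ap-c}\V_0\subseteq t^{(A-1)p}\V_0 .
\end{equation}
As $dc<p$, Lucas' theorem gives
$$
P(pm)=\binom{pd(m+1)+dc}{pd(A+1)+dc}^r\equiv Q(m)\pmod p
$$
for all integers $m\geq0$. For large $p$ we have $\deg P<p^2$ and
$\deg Q<p$, and $Q$ has $p$-integral coefficients. By
Lemma~\ref{lem:divided}, the series $G$ is $\pp$-integral and
$\bar G=(\bar Q(D)\bar f)(x^p)$.

\medskip\noindent{\bf Step 2: a relation of bounded size modulo $\pp$.}
Define
$$
F_k=W^{rp}\,\partial^{[kp]}F\quad(0\leq k<r)\qquad\mbox{and}\qquad
G^*=W_1^{Np}\,t^{-(A-1)p}\,G.
$$
The operator $\partial^{[kp]}(1-\theta^{p-1})$ has order and degree at
most $rp$. By $(*)$, each $F_k$ has polynomial coordinates of degree at
most $c_1rp$. Similarly, $P(D)(1-\theta^{p-1})$ has order and degree at
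most $Np$, so $W^{Np}G$ has polynomial coordinates of degree at most
$c_1Np$. By~\eqref{eq:vanishing}, the coordinates of $G$ vanish at $\xi$
to order at least $(A-1)p$. Hence $G^*$ also has polynomial coordinates of
degree at most $c_1Np$.

Since $\xi$ is a $\pp$-unit, $1/t$ is a $\pp$-integral power series in
$x$. This is where we use $\xi\neq0$. So $F_k$ and $G^*$ are
$\pp$-integral series. Every polynomial $g$ over $\F_p$ satisfies
$g^p=g(x^p)$, and so
\begin{equation}
\label{eq:reductions}
\bar F_k=\bigl(\bar W^r\partial^{[k]}\bar f\bigr)(x^p)\quad\mbox{and}\quad
\overline{G^*}=\bigl(\bar W_1^Nt^{1-A}\bar Q(D)\bar f\bigr)(x^p).
\end{equation}

The space $\V$ has dimension $r$, so there is a relation
\begin{equation}
\label{eq:Cramer}
\Delta\,G^*=\sum_{k<r}\Delta_kF_k
\end{equation}
whose coefficients lie in $K[x]$ and are not all zero. If the $F_k$ are
independent we take the relation given by Cramer's rule. Otherwise we take
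$\Delta=0$, and for the $\Delta_k$ suitable minors of the coordinate
matrix of the $F_k$. In both cases
$$
\deg\Delta\leq c_1r^2p\quad\mbox{and}\quad\deg\Delta_k\leq c_1(r^2+N)p.
$$
After multiplying by a constant, we may assume that these polynomials are
$\pp$-integral and do not all reduce to zero.

Reduce~\eqref{eq:Cramer} modulo $\pp$. The
series~\eqref{eq:reductions} only involve powers of $x^p$. So the relation
splits into $p$ relations, according to the residues of the exponents of
$x$ modulo $p$, and one of them has a nonzero coefficient. Replacing $x^p$
by $x$ in it, we obtain polynomials
$\lambda,\lambda_0,\ldots,\lambda_{r-1}\in\F_p[x]$, not all zero, with
$$
\deg\lambda\leq c_1r^2\quad\mbox{and}\quad\deg\lambda_k\leq c_1(r^2+N),
$$
such that $\bar f$ is annihilated by
\begin{equation}
\label{eq:U}
U=\lambda\,\bar W_1^N\,\bar Q(D)
-t^{A-1}\,\bar W^r\sum_{k<r}\frac{\lambda_k}{k!}\,\partial^k .
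\end{equation}

\medskip\noindent{\bf Step 3: comparing indicial polynomials.}
The order and the degree of $U$ are bounded independently of $p$. By
Lemma~\ref{lem:lifting}, $U$ is a left multiple of $\bar L$. If $\lambda$
were zero, $U$ would be a nonzero operator of order less than $r$, which
is impossible. So $\lambda\neq0$.

At $\bar\xi$, the first term of~\eqref{eq:U} has valuation at most
$c_1r^2$, and its indicial polynomial is a nonzero scalar multiple of
$\bar Q$. The second term is zero or has valuation at least
$(A-1)-(r-1)>c_1r^2$. Hence the indicial polynomial of $U$ is a nonzero
scalar multiple of $\bar Q$, and $\bar\iota$ divides $\bar Q$. Each $e_i$
is thus congruent modulo $p$ to an element of $\frac1d\Z\cap[-1,A)$. Since
$p>d(A+c)$, it is equal to that element.
\end{proof}

The theorem may be restated as a bound on growth. We shall not need this
form, but it is often the easiest one to test.

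\begin{corollary}
\label{cor:growth}
Let $K\subset\C$, and let $f=\sum a_nx^n$ be a $G$-function with the weak
Gauss property and with finite radius of convergence $1/\mu$. If its
minimal operator has order $r$, then $a_n=O(\mu^n(\log n)^{r-1})$.
\end{corollary}
\begin{proof}
The series has finitely many singularities on its circle of convergence,
and it continues analytically to a larger disk slit at these points. At
each of them Theorems~\ref{thm:ACK} and~\ref{thm:exponents} give
$f=O(|t|^{-1}|\log|t||^{r-1})$. The claim follows from the transfer
theorems of singularity analysis~\cite[Sections VI.3 and VI.5]{FS}.
\end{proof}

\section{A branch point at complex and $\ell$-adic loop weights}
\label{sec:branch}

In this section $\Omega$ is either $\C$ or the completion $\C_\ell$ of an
algebraic closure of $\Q_\ell$, for some prime $\ell$.

\begin{definition}
An element $q\in\Omega$ is {\em large} if $\Omega=\C$ and $|q|\geq400$, or
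if $\Omega=\C_\ell$ and $|q|>1$.
\end{definition}

For large $q$, the term $qy$ dominates the other nonconstant terms of
$I(y)$ near $y=1/q$. So $M$ should behave like the solution of the Catalan
equation $M=1+qxM^2$, as the expansions in~\cite{Fukuda-Nechita} also
suggest. We confirm this by the usual analysis of an implicit
equation~\cite[Section VII.4]{FS}, in a form that does not rely on
positivity. Set
$$
J(u)=I(u/q)=1+u+\sum_{n\geq2}\varepsilon_nu^n,\qquad
\varepsilon_n=I_n(q)q^{-n},
$$
and
$$
E(u)=J(u)-2uJ'(u)=1-u-\sum_{n\geq2}(2n-1)\varepsilon_nu^n .
$$
Let $\mathbb D$ be the disk $|u|<5/4$ if $\Omega=\C$, and the disk
$|u|\leq1$ if $\Omega=\C_\ell$. Let $\mathcal A$ be the ring of power
series converging on $\mathbb D$.

\begin{lemma}
\label{lem:zero}
If $q$ is large then $J\in\mathcal A$, and $E$ has a simple zero
$u_0\in\mathbb D$ at which none of $u$, $J$ and $J'$ vanishes.
\end{lemma}
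\begin{proof}
Suppose first that $\Omega=\C$. Lemma~\ref{lem:irreducible} gives
$|\varepsilon_n|\leq C_n^2|q|^{-n/2}\leq C_n^2\,20^{-n}$. Using
$\binom{2n}{n}^2\leq16^n/(3n+1)$ we obtain
$$
\sum_{n\geq2}(2n-1)|\varepsilon_n|\Bigl(\frac54\Bigr)^n
\leq\sum_{n\geq2}\frac{2n-1}{(3n+1)(n+1)^2}
\leq\frac1{21}+\frac23\sum_{m\geq4}\frac1{m^2}<\frac5{21}.
$$
So $J\in\mathcal A$, and on $\mathbb D$ we have $|E(u)-(1-u)|<5/21$ and
$|J'(u)-1|<5/21$. Apply Rouch\'e's theorem on a circle centered at $0$
whose radius lies strictly between $26/21$ and $5/4$. It shows that $E$
has exactly one zero $u_0$ inside, counted with multiplicity.

Suppose now that $\Omega=\C_\ell$. Lemma~\ref{lem:irreducible} gives
$|\varepsilon_n|\leq|q|^{-n/2}$. So $J\in\mathcal A$, and modulo the
maximal ideal we have $E\equiv1-u$ and $J'\equiv1$. By Hensel's lemma, $E$
has a simple zero $u_0\equiv1$.

In both cases $J'(u_0)\neq0$, and $u_0\neq0$ since $E(0)=1$. Finally
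$J(u_0)=2u_0J'(u_0)\neq0$.
\end{proof}

\begin{proposition}
\label{prop:branch}
Let $q\in\Omega$ be large. There is a nonzero $\xi\in\Omega$ such that
every nonzero operator $L\in\Omega(x)[\partial]$ annihilating
$B=(\theta+1)^2M$ has the exponent $-3/2$ at $\xi$.
\end{proposition}
\begin{proof}
Put $u=qxM(x)^2$. By Lemma~\ref{lem:irreducible} we have $M=J(u)$, and so
$x=X(u)$, where
$$
X(u)=\frac{u}{qJ(u)^2},\qquad X'(u)=\frac{E(u)}{qJ(u)^3}.
$$
The substitution $x=X(u)$ identifies $\Omega((x))$ with $\Omega((u))$. It
takes $\theta$ and $B$ to
$$
\Theta=\frac{uJ(u)}{E(u)}\,\frac{d}{du}\quad\mbox{and}\quad
Y=(\Theta+1)^2J.
$$
Both $X$ and $Y$ belong to the fraction field $\mathcal F$ of
$\mathcal A$, which is stable under $\Theta$. Writing
$L=\sum_j\eta_j(x)\theta^j$, the equation $LB=0$ becomes the identity
\begin{equation}
\label{eq:identity}
\sum_j\eta_j(X)\,\Theta^jY=0
\end{equation}
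in $\mathcal F$.

Expansion at the point $u_0$ of Lemma~\ref{lem:zero} embeds $\mathcal F$
into $\Omega((u-u_0))$, compatibly with differentiation. The number
$\xi=X(u_0)$ is nonzero, and $X-\xi$ has a zero of order exactly $2$ at
$u_0$. The coefficient $uJ/E$ of $\Theta$ has a simple pole there. Since
$J'(u_0)\neq0$, the function $\Theta J$ has a simple pole, and
$\Theta^2J$ has a pole of order exactly $3$. The same is then true of $Y$.

Setting $t=X-\xi$ identifies $\Omega((u-u_0))$ with $\Omega((t^{1/2}))$,
and $\Theta$ with $\theta$. By~\eqref{eq:identity}, $Y$ becomes a Puiseux
series annihilated by $L$, and its lowest power of $t$ is $t^{-3/2}$.
\end{proof}

\section{Meander polynomials and linear recurrences}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $q\in\C$. If the sequence $(M_n(q))_{n\geq0}$ is P-recursive, then $q$
is an algebraic integer whose conjugates all have modulus less than $400$.
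\end{theorem}
\begin{proof}
Suppose first that $q$ is algebraic, and let $K=\Q(q)$. The series $B$ is
D-finite along with $M$. The polynomial $M_n$ has degree $n$, and its
coefficients are nonnegative integers adding up to $C_n^2\leq16^n$. So $B$
is a $G$-function. By Corollary~\ref{cor:Gauss} it has the weak Gauss
property. Let $L\in K(x)[\partial]$ be its minimal operator.

If $q$ is not an algebraic integer, it is large under some embedding of
$K$ into a field $\C_\ell$. If it has a conjugate of modulus at least
$400$, it is large under some embedding into $\C$. In either case,
Proposition~\ref{prop:branch} shows that $L$ has the exponent $-3/2$ at a
nonzero point $\xi$. Since $-3/2$ is not a nonnegative integer, $\xi$ is a
pole of a coefficient of the monic form of $L$, so it is algebraic. This
contradicts Theorem~\ref{thm:exponents}.

Suppose now that $q$ is transcendental. The recurrence may be taken over
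$\Q(q)$. After clearing denominators it reads
\begin{equation}
\label{eq:recurrence}
\sum_iP_i(n,q)\,M_{n+i}(q)=0,
\end{equation}
where the polynomials $P_i$ are not all zero. For each $n$ this is a
polynomial identity in $q$. Divide the $P_i$ by the largest power of
$2q-1$ that divides them all, and substitute $q=1/2$. We obtain a
nontrivial recurrence for $(M_n(1/2))$, which we have just excluded.
\end{proof}

In particular, $(M_n(q))$ is not P-recursive if $q$ is a rational number
that is not an integer, or an integer with $|q|\geq400$. The theorem
leaves only finitely many algebraic numbers of each degree.

\begin{corollary}
\label{cor:main}
The following statements hold.
\begin{enumerate}
\item The series $\sum_{n,k}M_n^{(k)}x^nq^k$ satisfies no nontrivial
  linear differential equation in $x$ with coefficients in $\C[x,q]$. In
  particular it is not D-finite.
\item The same is true of $\sum_{n\geq1}R(H_n;u,v)x^n$, with coefficients
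  in $\C[x,u,v]$.
\item Set $M_n^{(k)}=0$ unless $1\leq k\leq n$. There is no finite family
  of polynomials $P_{ij}$, not all zero, such that
  $\sum_{i,j}P_{ij}(n)M_{n+i}^{(k+j)}=0$ for all large $n$ and all
  $k\in\Z$.
\end{enumerate}
\end{corollary}
\begin{proof}
An equation as in (1) could be divided by a power of $2q-1$ and
specialized at $q=1/2$, contradicting Theorem~\ref{thm:main}. An equation
as in (2) could be divided by a power of $u-v$ and specialized at $u=v=q$.
By~\eqref{eq:Whitney} this would lead to an equation as in (1). Finally,
multiplying a relation as in (3) by $q^k$ and summing over $k$ gives a
nontrivial recurrence of the form~\eqref{eq:recurrence}, once negative
powers of $q$ are cleared. It specializes at $q=1/2$ as before.
\end{proof}

\begin{remark}
The generating function of a multiple binomial sum is D-finite~\cite{BLS}.
Hence no formula of this kind exists for the numbers $M_n^{(k)}$, nor for
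$M_n(q)$ at a fixed integer $q\geq400$. For a positive integer $q$, the
number $M_n(q)$ is also the moment of order $2n$ of
$\sum_{i=1}^q s_i\otimes s_i$, where the $s_i$ are free semicircular
elements (compare~\cite{Nica}). So the Cauchy transform of this operator
is not D-finite, and in particular not algebraic, for $q\geq400$.
\end{remark}

\begin{remark}
\label{rem:limits}
By Example~\ref{e:solvable}, the sequences $(M_n(1))$ and $(M_n(-1))$ are
P-recursive, so Theorem~\ref{thm:main} must allow some exceptions besides
the trivial value $q=0$. We expect that there are no others. The constant
$400$ is not optimal, but better estimates alone are unlikely to reach all
$q$. In the form of Corollary~\ref{cor:growth}, our obstruction applies
when $|M_n(q)|$ exceeds $\mu^nn^{-2}$ by more than a power of $\log n$,
where $\mu$ is the growth rate. For the meander numbers $M_n^{(1)}$, which
correspond to the limit $q\to0$, the predicted exponent of $n$ is about
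$-3.42$. To treat them in this way one would have to find a branch point
other than the dominant one.
\end{remark}

\end{document}
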